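\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mfZ}{\mathfrak{Z}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\re}{Re}
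\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Double coset operators and ramified local $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the local $L$-function of an arbitrary irreducible smooth representation $\pi$ of a reductive group over a non-archimedean local field, monodromy included, by characteristic polynomials of double coset operators acting on $\pi$ itself.
The operators stay fixed as $\pi$ runs through a Harish-Chandra family.
In general the formula computes a power of the $L$-function, and this cannot be avoided.
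It computes the first power for all generic representations and for all representations of $\GL_n$.
This extends a theorem of Oi, Sakamoto and Tamori on semisimple $L$-functions and unramified principal series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$ with uniformizer $\varpi$ and residue field of order $q$.
Let $r$ be a finite-dimensional representation of its $L$-group.
The local $L$-function $L(s,\pi,r)$ of an irreducible smooth representation $\pi$ of $G$ is defined through the $L$-parameter of $\pi$.
It is natural to ask for an expression by Hecke operators, like the one which the operator $U_p$ provides for modular forms.

For unramified $\pi$ such an expression was found by Oi, Sakamoto and Tamori \cite{OST}, generalizing a formula of Taylor for $\mathrm{GSp}_4$.
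If $G$ is split and $\pi$ is a subquotient of the unramified principal series $V_\chi$, it reads
\begin{equation}\label{eq:OST}
L(s,\pi,r)=\prod_{\mu}\det\bigl(1-q^{-(s+\langle\rho,\mu\rangle)}\mathbbm{1}_\mu \bigm| V_\chi^{J_\mu}\bigr)^{-m_\mu}.
\end{equation}
Here $\mu$ runs over the dominant weights of $r$, with multiplicities $m_\mu$, the group $J_\mu$ is a parahoric subgroup, and $\mathbbm{1}_\mu$ is the operator of the double coset $J_\mu\mu(\varpi)J_\mu$.
Their general theorem allows any $G$, but it has three limitations.
The representation must have an Iwahori-fixed vector.
Only the semisimple $L$-function is obtained, so the monodromy is lost.
Finally, the operators act on a principal series of the quasi-split inner form, and not on $\pi$.
In this paper we remove all three.
Two examples show what to expect.

First take $G=\GL_2(F)$ and $r=\Sym^3$.
Let $I\subset K=\GL_2(\mathcal{O}_F)$ be the standard Iwahori subgroup, and put $\beta=\left(\begin{smallmatrix}0&1\\\varpi&0\end{smallmatrix}\right)$ and $t=q^{-s}$.
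On the Steinberg representation the operators in \eqref{eq:OST} have two eigenvalues, while the $L$-function has degree one.
The identity which holds for all generic $\pi$ with $\pi^I\neq0$ is
\begin{multline}\label{eq:sym3}
L(s,\pi,\Sym^3)^{-1}=\det(1-q^{-3/2}t\mathbbm{1}_{(3,0)}\mid\pi^I)\,\det(1-q^{-1/2}t\mathbbm{1}_{(2,1)}\mid\pi^I)\\
\times\frac{\det(1-q^{-1}t^2\beta^6\mid\pi^K)}{\det(1+q^{-1/2}t\beta^3\mid\pi^I)}
\end{multline}
(see Section \ref{subsec:GL2}).
The new factor is a quotient, and it belongs to the non-integral point $(\frac32,\frac32)$, the average of the weights.

Next take $G=\SL_2(F)$ and the trivial $r$.
The degree in $t$ of an expression like \eqref{eq:sym3} is additive in the representation and constant along the unramified principal series.
One of these is the sum of two tempered representations, which cannot both receive degree one.
So in general the $L$-function has to be raised to a power depending on $\pi$.

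To state the result, we write $S(\pi)$ for the standard module with Langlands quotient $\pi$.
It is a direct summand of a representation induced from an essentially square-integrable one.
The $\pi$ for which the latter is fixed up to conjugation and unramified twist form a Harish-Chandra family $\Irr_\mfd$, and each Bernstein component is a finite union of such families.
We assume that $L$-parameters are given, compatibly with conjugation and unramified twists (Section \ref{subsec:parameters}), so that $L(s,\pi,r)$ has a meaning.
No other property of the local Langlands correspondence is used.

\begin{thm}[Theorem \ref{thm:L} and Corollary \ref{cor:one}]\label{thm:intro}
Let $\mcP$ be a finitely generated projective representation of $G$, and put $e(\pi)=\dim\Hom_G(\mcP,S(\pi))$.
For every family $\mfd$ and every $r$ there are finitely many compact open subgroups $J_i$ with representations $\tau_i$, Hecke operators $U_i$ each supported on a single double coset of $J_i$, and integers $l_i>0$ and $n_i$, such that
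\[
L(s,\pi,r)^{e(\pi)}=\prod_i\det\bigl(1-q^{-l_is}U_i\bigm|\Hom_{J_i}(\tau_i,\pi)\bigr)^{-n_i}
\qquad\text{for all }\pi\in\Irr_\mfd.
\]
If $\pi$ is replaced by $S(\pi)$ on the right-hand side, one set of data works for all irreducible representations of $G$.

One can always choose $\mcP$ so that $e>0$ on $\Irr_\mfd$.
If $G$ is quasi-split, one can arrange that $e(\pi)=1$ for all $\pi\in\Irr_\mfd$ which are generic for a given Whittaker datum.
If $G=\GL_n(F)$, one can arrange that $e(\pi)=1$ for all $\pi\in\Irr_\mfd$.
\end{thm}

The shape of the theorem cannot be improved (Proposition \ref{prop:sharp}).
The possible exponents on standard modules are exactly the differences of the functions $e$.
Already for $\GL_2$, the formula on $\pi$ must depend on $\mfd$, and some $n_i$ must be negative.

For the semisimple $L$-function of Fargues--Scholze \cite{FS}, which is defined for every $G$, we prove a formula on $\pi$ which does not depend on $\mfd$ (Theorem \ref{thm:ss}).
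In particular, in the situation of \eqref{eq:OST} one obtains $L(s,\pi,r)$ from operators on $\pi$, even when $V_\chi$ is reducible.

Each $U_i$ has a slope, which is a dominant rational cocharacter.
The product of the factors of a given slope is canonical and is given by a closed formula (Proposition \ref{prop:slope}).
On $V_\chi$ these products are the factors of \eqref{eq:OST}.
The individual pairs $(J_i,\tau_i)$ come from an existence theorem, and we do not make them explicit in general.
For Iwahori-spherical representations of $\GL_n$ we do: parahoric subgroups and trivial $\tau_i$ suffice, and a finite recursion gives all the data (Section \ref{subsec:GLn}).

Among earlier results in the ramified case, Kondo and Yasuda \cite{KY} express the standard $L$-function of a generic representation of $\GL_n$ by Hecke eigenvalues on the newform.
There is also an additive counterpart of Theorem \ref{thm:intro}.
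The trace Paley--Wiener theorem \cite{BDK} realizes regular linear forms as traces, and He \cite{He} decomposes traces according to slopes.
This treats the coefficients of $\log L$ one at a time, whereas we need finitely many operators and integer exponents for all of them together.

The proof has two steps.
To a finitely generated representation $\mcM$ with an automorphism $\Phi$ we attach the function
\begin{equation}\label{eq:Ext}
D_{\mcM,\Phi}(V)=\prod_{i\geq0}\det\bigl(1-t\Phi\bigm|\Ext^i_G(\mcM,V)\bigr)^{(-1)^i}.
\end{equation}
The main step is the following.

\begin{thm}[Theorem \ref{thm:toric}]
Suppose that $\Phi$ satisfies a monic equation over the Bernstein center whose roots are monomials in the unramified character.
Then $D_{\mcM,\Phi}$ is a finite product of integral powers of characteristic polynomials of double coset operators.
\end{thm}

We prove this by noetherian induction.
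At a generic point of its support, $\mcM$ is induced from a Levi subgroup in which a power of $\Phi$ is essentially a central element.
There we apply the theorem of Bartels and L\"uck \cite{BL1,BL2} on $K_0$ of Hecke algebras, whose rational form is due to Dat \cite{Dat}.
In the second step we construct a pair $(\mcM,\Phi)$ whose determinant is $L(s,\pi,r)^{-e(\pi)}$.
Since the Bernstein center does not see the monodromy, we use the center of the asymptotic Hecke algebra of Braverman and Kazhdan \cite{BrK}.

\subsection*{Notations and conventions}

Representations are smooth and, except in Section \ref{subsec:generic}, complex.
We put $t=q^{-s}$.
Fix a maximal split torus $A_0$ and a minimal parabolic subgroup containing it.
Let $W$, $\Delta$ and $\rho$ be the Weyl group, the set of simple roots and the half sum of the positive roots with multiplicities.
All Levi subgroups contain $A_0$.

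For a Levi subgroup $M$ with split center $A_M$, put $\mfa_M=X_*(A_M)_\R\subset\mfa_0=X_*(A_0)_\R$.
We fix a $W$-invariant rational inner product on $\mfa_0$.
Define $H_M\colon M\to\mfa_M$ by $\langle\nu,H_M(m)\rangle=\val\nu(m)$ for rational characters $\nu$, and let $M^1$ and $\Lambda_M$ be its kernel and image.
The torus $X(M)$ of unramified characters has coordinate ring $\mcR_M=\C[\Lambda_M]$.
This lies in the group algebra $\tilde\mcR_M=\C[\mfa_{M,\Q}]$, whose basis we denote by $\{R_\lambda\}$.
For $\zeta\in\mfa^*_{M,\C}$ we put $\chi_\zeta=q^{-\langle\zeta,H_M(\cdot)\rangle}$, $\re\chi_\zeta=\re\zeta$ and $R_\lambda(\zeta)=q^{-\langle\zeta,\lambda\rangle}$.
An element $\lambda\in\mfa_0$ defines a parabolic subgroup $P_\lambda=M_\lambda N_\lambda$, where $N_\lambda$ has the roots which are positive on $\lambda$.
A bar on a subgroup denotes the opposite one.

We write $i_P$ and $\Jac_P$ for normalized parabolic induction and restriction, and $\ind$ for compact induction.
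We freely use the theory of the Bernstein center, the geometric lemma and the Langlands classification (see \cite{Be,Re}).
In particular, by results of Bernstein, finitely generated representations are noetherian, have finite resolutions by finitely generated projectives, and are preserved by $i_P$ and $\Jac_P$, and we have the second adjunction
\begin{equation}\label{eq:second}
\Ext^i_G(i_{\ol P}\,\Xi,V)=\Ext^i_M(\Xi,\Jac_PV).
\end{equation}

\section{Double coset operators and Jacquet modules}\label{sec:U}

In this section, we introduce our operators and treat the pairs $(\mcM,\Phi)$ for which a power of $\Phi$ is central.

\subsection{Hecke products}

Let $\lambda\in\mfa_{0,\Q}$ be dominant, and write $P_\lambda=P=MN$.

\begin{defn}\label{def:datum}
A \emph{datum of slope $\lambda$} consists of an integer $l>0$ and
\begin{enumerate}
\item a compact open subgroup $J_M\subset M$ and an element $x\in M$ normalizing it, such that $x^m\in J_M\cdot(ml\lambda)(\varpi)$ for some $m>0$ with $ml\lambda\in X_*(A_0)$;
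\item a finite-dimensional representation $\tau$ of $J_M$ and a linear automorphism $a$ of its space, such that $a\tau(j)a^{-1}=\tau(xjx^{-1})$;
\item a compact open subgroup $J=J_NJ_MJ_{\ol N}$ of $G$, where $J_N=J\cap N$ and $J_{\ol N}=J\cap\ol N$, such that $xJ_Nx^{-1}\subset J_N$, $x^{-1}J_{\ol N}x\subset J_{\ol N}$, and $\tau$ extends to $J$ trivially on $J_N$ and $J_{\ol N}$.
\end{enumerate}
\end{defn}

For a linear map $f$ from $\tau$ to a representation, we put $x\cdot f=x\circ f\circ a^{-1}$.
The formula
\[
Uf=\sum_{n\in J_N/xJ_Nx^{-1}}n\circ(x\cdot f)
\]
defines an operator on $\Hom_J(\tau,V)$, which is the action of an element of the Hecke algebra of $(J,\tau)$ supported on $JxJ$.
For $\tau=1$ and $a=1$ it is $\vol(J)^{-1}\mathbbm{1}_{JxJ}$.
For representations $V$ of $G$ and $\Xi$ of $M$ of finite length, we put
\begin{align*}
E(V)&=\det\bigl(1-q^{-l\langle\rho,\lambda\rangle}t^lU\bigm|\Hom_J(\tau,V)\bigr),\\
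E^\flat(\Xi)&=\det\bigl(1-t^lx\bigm|\Hom_{J_M}(\tau,\Xi)\bigr).
\end{align*}
Note that a nonzero constant in front of $U$ can be absorbed in $a$.

\begin{defn}
We call $E$ an \emph{elementary determinant of slope $\lambda$}.
A \emph{Hecke product} is a function $D=\prod_iE_i^{n_i}$, with finitely many elementary determinants $E_i$ and $n_i\in\Z$.
It is a homomorphism from the Grothendieck group of finite length representations of $G$ to $\C(t)^\times$.
\end{defn}

\subsection{Some lemmas on elementary determinants}

The first lemma is a form of Casselman's canonical lifting (cf.\ \cite[Section 4]{Ca}, \cite[Section 7]{BuK}).

\begin{lem}\label{lem:Casselman}
We have $E(V)=E^\flat(\Jac_PV)$.
\end{lem}

\begin{proof}
Since $[J_N:xJ_Nx^{-1}]=\delta_P(x)^{-1}=q^{2l\langle\rho,\lambda\rangle}$, the projection $\Hom_J(\tau,V)\to\Hom_{J_M}(\tau,\Jac_PV)$ carries $q^{-l\langle\rho,\lambda\rangle}U$ to $x$.
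By condition (1), the groups $x^{-k}J_Nx^k$ exhaust $N$ and the groups $x^{-k}J_{\ol N}x^k$ shrink to $1$ as $k\to\infty$.
Now $U^kf$ is a multiple of $x^k\cdot f_k$, where $f_k$ is the average of $f$ over $x^{-k}J_Nx^k$.
Hence $U$ is nilpotent on the kernel of the projection.

If $f\in\Hom_{J_M}(\tau,V)$ and $k$ is large, then $x^k\cdot f$ is fixed by $J_{\ol N}$, so its average over $J_N$ lies in $\Hom_J(\tau,V)$.
Applying this to lifts of a basis of $\Hom_{J_M}(\tau,\Jac_PV)$, on which $x$ is invertible, we see that the projection is surjective.
\end{proof}

\begin{lem}\label{lem:homogeneous}
Let $Q$ be a parabolic subgroup of $M$ with Levi factor $L$, and $\Xi$ a representation of $L$ of finite length.
For $\zeta\in\mfa^*_{L,\C}$, the polynomial $E^\flat(i_Q(\Xi\chi_\zeta))$ is obtained from $E^\flat(i_Q\Xi)$ by the substitution $t\mapsto R_\lambda(\zeta)t$.
\end{lem}

\begin{proof}
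Write $x^m=jz$ with $j\in J_M$ and $z=(ml\lambda)(\varpi)$.
Then $x^m\cdot f=z\circ f\circ\tau(j)a^{-m}$.
The eigenvalues of $z$ on $i_Q(\Xi\chi_\zeta)$ are those on $\Xi$ multiplied by $R_{ml\lambda}(\zeta)$.
Hence the eigenvalues of $R_{l\lambda}(\zeta)^{-1}x$ lie in a finite set independent of $\zeta$.
Its characteristic polynomial is continuous in $\zeta$, and so it is constant.
\end{proof}

\begin{lem}\label{lem:extend}
Given (1) and (2) of Definition \ref{def:datum}, a group $J$ as in (3) exists.
\end{lem}

\begin{proof}
The group $J_Mx^\Z$ is compact modulo the center of $M$, so it fixes a point of the reduced building of $M$.
Let $y$ be a point above it in the enlarged building of $M$, which we embed in that of $G$.
Then $J_M$ fixes $y$ and $xy=y-l\lambda$.
Choose a Moy--Prasad subgroup $K=G_{y,d}$ with $K\cap M\subset\ker\tau$.
It is normalized by $J_M$ and has an Iwahori decomposition with respect to $P$ \cite{MP}.
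Since $xKx^{-1}=G_{y-l\lambda,d}$, conjugation by $x$ shrinks $K\cap N$ and enlarges $K\cap\ol N$.
So we may take $J=J_MK$.
\end{proof}

\subsection{The case of a central element}

Let $\mcM$ be a finitely generated representation with an automorphism $\Phi$, and let $V$ have finite length.
The function $D_{\mcM,\Phi}(V)$ of \eqref{eq:Ext} is multiplicative in short exact sequences, both in $(\mcM,\Phi)$ and in $V$.
If we lift $\Phi$ to a finite resolution $\mcP_\bullet\to\mcM$ by finitely generated projectives, then
\begin{equation}\label{eq:resolution}
D_{\mcM,\Phi}(V)=\prod_i\det\bigl(1-t\Phi\bigm|\Hom_G(\mcP_i,V)\bigr)^{(-1)^i}.
\end{equation}
For $V=i_Q(\Xi\chi)$ with $\chi$ a varying unramified character, each space on the right has constant dimension and each determinant is regular in $\chi$.
Indeed, $\mcP_i$ is the image of an idempotent matrix over a Hecke algebra.

\begin{thm}[{Bartels--L\"uck, \cite{BL1} and \cite[Theorem 1.1]{BL2}}]\label{thm:BL}
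Let $H$ be a second countable locally profinite group which, modulo a compact normal subgroup, is a closed subgroup of a reductive group over a non-archimedean local field.
Then the Grothendieck group of finitely generated projective representations of $H$ is generated by the $\ind_C^H\tau$, with $C$ compact open and $\tau$ finite-dimensional.
\end{thm}

\begin{prop}\label{prop:basic}
Let $k>0$ satisfy $k\lambda\in X_*(A_0)$, and put $z=(k\lambda)(\varpi)$.
Let $\mcM$ be a finitely generated representation of $M=M_\lambda$ with an automorphism $\Phi$ such that $z\Phi^{-k}$ is a scalar.
Then $D_{i_{\ol P}\mcM,\Phi}$ is a Hecke product.
\end{prop}

\begin{proof}
Rescaling $\Phi$ only rescales $t$, so we may assume that $\Phi^k=z$.
Put
\[
H=(M\times\varpi^\Z)/\langle(z,\varpi^{-k})\rangle,
\]
and let $\phi\in H$ be the class of $(1,\varpi)$.
Then $\mcM$ is a representation of $H$ in which $\phi$ acts as $\Phi$.
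The image of the cocharacter $(k\lambda,-k)$ is a split central torus $S$ of $M\times F^\times$, in which $(z,\varpi^{-k})$ generates a cocompact subgroup.
So $H\to(M\times F^\times)/S$ is a proper homomorphism to a reductive group, and Theorem \ref{thm:BL} applies to $H$.

As $M$ is normal of index $k$ in $H$, a representation of $H$ is finitely generated, or projective, if and only if its restriction to $M$ is.
Hence $\mcM$ has a finite resolution by finitely generated projective representations of $H$.
We may therefore assume that $\mcM=\ind_C^H\tau$.

Put $J_M=C\cap M$.
Let $l\mid k$ generate the image of $C$ in $H/M=\Z/k\Z$, choose $x\in M$ with $x\phi^{-l}\in C$, and put $a=\tau(x\phi^{-l})$.
Then $x^{k/l}\in J_Mz$, so by Lemma \ref{lem:extend} we get a datum of slope $\lambda$, with elementary determinant $E$.
As a representation of $M$ we have $\mcM=\bigoplus_{i=0}^{l-1}\phi^i\ind_{J_M}^M\tau$.
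Thus $\Hom_M(\mcM,\Xi)$ is the sum of $l$ copies of $\Hom_{J_M}(\tau,\Xi)$, which $\phi$ permutes cyclically, and $\phi^l$ acts by $f\mapsto x\circ f\circ a^{-1}$.
It follows that $D_{\mcM,\Phi}=E^\flat$.
By \eqref{eq:second} and Lemma \ref{lem:Casselman}, we get $D_{i_{\ol P}\mcM,\Phi}=E$.
\end{proof}

\section{Automorphisms with monomial eigenvalues}\label{sec:toric}

\subsection{Universal induced representations}\label{subsec:universal}

Let $\sigma$ be an irreducible square-integrable representation (with unitary central character) of a Levi subgroup $L$.
Put $\sigma_\univ=\sigma\otimes\mcR_L=\ind_{L^1}^L\sigma$.
The pairs $(w,\eta)\in N_G(L)/L\times X(L)$ with $w\sigma\cong\sigma\eta$ form a finite group $\Gamma$, which acts faithfully on $X(L)$ by $\chi\mapsto\eta\cdot w\chi$.
Each such $\eta$ is unitary.
The orbits of $\Gamma$ are the $G$-conjugacy classes of pairs $(L,\sigma\chi)$.

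Choose a small compact open subgroup $K$ such that $V\mapsto V^K$ identifies a finite product of Bernstein components, including that of the $i_Q(\sigma\chi)$, with the category of modules over $\mcH=C_c^\infty(K\backslash G/K)$ \cite{Be}.
For a parabolic subgroup $Q$ with Levi factor $L$, put $I_Q=(i_Q\sigma_\univ)^K$.
This is a free $\mcR_L$-module of finite rank, and its fiber $i_Q(\sigma\chi)^K$ is irreducible for $\chi$ in a dense Zariski open set \cite[IV.2]{Wa}.
For a root $\alpha$ of $A_L$, let $h_\alpha$ be the generator of $\Lambda_L\cap(\ker\alpha)^\perp$ on which $\alpha$ is positive.

\begin{lem}[{cf.\ \cite[Lemme V.3.1]{Wa}}]\label{lem:intertwining}
Suppose that the chambers of $Q$ and $Q'$ in $\mfa_L$ are adjacent along $\ker\alpha$.
Then $I_Q$ and $I_{Q'}$ become isomorphic over $\mcH\otimes\mcR_L$ after inverting finitely many elements $R_{h_\alpha}-b$ with $b\in\C^\times$ and $|b|\neq1$.
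\end{lem}

\begin{proof}
In the compact picture, the standard intertwining operator is a generically invertible rational function of $\chi$ \cite[IV.1]{Wa}.
It depends only on $y=\chi(h_\alpha)$, since its defining integral is taken inside the derived group of the Levi subgroup attached to $\ker\alpha$.
Multiplying by a rational function of $y$, we get an intertwining operator $A(y)$ on $K$-fixed vectors which is regular and nowhere zero on $\C^\times$.
For unitary $\chi$ the operator $A(y)^*A(y)$ commutes with $\mcH$.
So it is a scalar for generic unitary $\chi$, and by continuity whenever $|y|=1$.
Hence $\det A(y)$ has no zero on the unit circle.
\end{proof}

\begin{defn}
A polynomial in $\mcR_L[T]$ is \emph{toric} if it factors in $\tilde\mcR_L[T]$ as $\prod_j(T-c_jR_{\lambda_j})$, with $c_j\in\C^\times$ and $\lambda_j\in\mfa_{L,\Q}$.
\end{defn}

In the rest of this section $\sigma$ is supercuspidal, so that $\mfZ=\mcR_L^\Gamma$ is the center of the Bernstein component of $(L,\sigma)$.
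Twisting $\sigma$ multiplies each $R_\lambda$ by a constant, so it does not change the notion of a toric polynomial over $\mfZ$.

\subsection{Representations over a generic point}\label{subsec:generic}

Let $\Omega$ be an algebraic closure of a finitely generated extension of $\C$.
As $\Omega$ is abstractly isomorphic to $\C$, the algebraic theory of smooth representations is available over $\Omega$.
Let $\theta\colon\tilde\mcR_L\to\Omega$ be a $\C$-algebra homomorphism, and put $\varrho=\sigma_\univ\otimes_{\mcR_L,\theta}\Omega$.
The group $\Omega^\times/\C^\times$ is a $\Q$-vector space, and $\theta$ induces a linear map
\[
\bar\theta\colon\mfa_{L,\Q}\to\Omega^\times/\C^\times,\qquad\lambda\mapsto\theta(R_\lambda)\C^\times.
\]
Let $\lambda\in\mfa_{L,\Q}$ be dominant and orthogonal to $\ker\bar\theta$.
Thus $\lambda$ is the unique shortest vector in its fiber.
Write $P_\lambda=P=MN$, so that $L\subset M$, and take $k$ and $z$ as in Proposition \ref{prop:basic}.
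For an $\Omega$-representation $\Pi$ of $G$ of finite length, let $\Pi'$ be the sum of the generalized eigenspaces of $z$ in $\Jac_{\ol P}\Pi$ for the eigenvalues in the class $\bar\theta(k\lambda)$.
It is a direct summand of $\Jac_{\ol P}\Pi$, and it is exact in $\Pi$.

\begin{lem}\label{lem:generic}
If all constituents of $\Pi$ have cuspidal support $(L,\varrho)$, then the map $\Pi\to i_{\ol P}\Pi'$ given by Frobenius reciprocity is an isomorphism.
\end{lem}

\begin{proof}
By exactness we may assume that $\Pi$ is irreducible.
We first show that $\Pi'\neq0$.
There is a parabolic subgroup $Q$ with Levi factor $L$ such that $\Pi\subset i_Q\varrho$.
Take a generic point $v$ in the chamber of $Q$, and follow the ray $v-\R_{\geq0}\lambda$.
It crosses walls one at a time, and ends in the chamber of some $Q'\subset\ol P$.
If it crosses $\ker\alpha$, then $h_\alpha$ is not orthogonal to $\lambda$, and therefore $\theta(R_{h_\alpha})\notin\C$.
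So Lemma \ref{lem:intertwining} gives $i_Q\varrho\cong i_{Q'}\varrho=i_{\ol P}(i_{Q'\cap M}\varrho)$.
Hence there is a nonzero map $\Jac_{\ol P}\Pi\to i_{Q'\cap M}\varrho$.
On its target $z$ acts by an element of $\bar\theta(k\lambda)$, so $\Pi'\neq0$.

Next consider an irreducible representation of $M$ with cuspidal support $w(L,\varrho)$, where $w\in W$ and $wL\subset M$.
On it $z$ acts by an element of $\bar\theta(kw^{-1}\lambda)$.
Since $w^{-1}\lambda\in\mfa_L$ has the same length as $\lambda$, this class equals $\bar\theta(k\lambda)$ if and only if $w^{-1}\lambda=\lambda$, that is, $w$ lies in the Weyl group $W_M$ of $M$.

Let $\Xi$ be an irreducible quotient of $\Pi'$.
By the previous paragraph its cuspidal support in $M$ is $(L,\varrho)$.
For the same reason, only the trivial double coset of $W_M$ contributes to $(i_{\ol P}\Xi)'$ in the geometric lemma, so $(i_{\ol P}\Xi)'=\Xi$.
By the first paragraph, every constituent of $i_{\ol P}\Xi$ makes a nonzero contribution to this.
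Therefore $i_{\ol P}\Xi$ is irreducible.
It follows that $\Pi\cong i_{\ol P}\Xi$ and $\Pi'=\Xi$, and the map in question is a nonzero map between irreducible representations.
\end{proof}

\subsection{General case}

\begin{thm}\label{thm:toric}
Let $\mcM$ be a finitely generated representation in the Bernstein component of $(L,\sigma)$, and $\Phi$ an automorphism of $\mcM$ killed by a toric polynomial $f\in\mfZ[T]$.
Then $D_{\mcM,\Phi}$ is a Hecke product.
\end{thm}

\begin{proof}
The noetherian ring $C=\mfZ[T]/(f)$ acts on every such $\mcM$.
Suppose that the theorem fails for $f$.
Let $\mathfrak p$ be maximal among the ideals of $C$ which kill a counterexample, and let $\mcM$ be one killed by $\mathfrak p$.
Then $\mathfrak p$ is prime.
Indeed, if $bb'\in\mathfrak p$ with $b,b'\notin\mathfrak p$, then $b\mcM$ and $\mcM/b\mcM$ are both killed by larger ideals.

Let $\Omega$ be an algebraic closure of the fraction field of $C/\mathfrak p$, and $u\in\Omega$ the image of $T$.
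As $\tilde\mcR_L$ is integral over $\mfZ$, the map $\mfZ\to\Omega$ extends to $\theta\colon\tilde\mcR_L\to\Omega$.
Since $f$ is toric, the class $u\C^\times$ is in the image of $\bar\theta$.
Let $\lambda$ be its shortest preimage.
After conjugating $(L,\sigma)$ we may assume that $\lambda$ is dominant, and we use the notation of Section \ref{subsec:generic}.
The $\Omega$-representation $\Pi=\mcM\otimes_C\Omega$ has finite length.
It is a quotient of a power of $i_Q(\sigma_\univ\otimes_\mfZ\Omega)$, so its constituents have cuspidal support $(L,\varrho)$.

Consider the automorphism $Y=z\Phi^{-k}$ of $\Jac_{\ol P}\mcM$.
On $\Jac_{\ol P}\Pi$ it is $zu^{-k}$, so $\Pi'$ is the part on which its eigenvalues lie in $\C^\times$.
Let $g$ be the minimal polynomial of $Y$ on $\Pi'$, which has complex coefficients, and put
\[
\mcM'=\Jac_{\ol P}\mcM/g(Y)\Jac_{\ol P}\mcM.
\]
Then $\mcM'\otimes_C\Omega=\Pi'$.
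Moreover, $\mcM'$ has a finite $\Phi$-stable filtration on whose graded pieces $Y$ is a scalar.
So $D_{i_{\ol P}\mcM',\Phi}$ is a Hecke product by Proposition \ref{prop:basic}.

The natural map $\mcM\to i_{\ol P}\mcM'$ is $C$-linear, and by Lemma \ref{lem:generic} it becomes an isomorphism over $\Omega$.
Its kernel and cokernel are finitely generated and torsion over $C/\mathfrak p$, so they are killed by ideals larger than $\mathfrak p$.
Their determinants are thus Hecke products, and hence so is $D_{\mcM,\Phi}$.
This is a contradiction.
\end{proof}

\section{Hecke action on standard modules}\label{sec:standard}

\subsection{Harish-Chandra families}

An irreducible representation $\pi$ is the Langlands quotient of a standard module $S(\pi)=i_P(\xi\chi_\nu)$, with $\xi$ irreducible tempered and $\nu=\nu(\pi)$ real and strictly $P$-dominant.
In turn $\xi$ is a summand of the representation induced from a square-integrable representation $\sigma'$ of a Levi subgroup $L'$.
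The pair $(L',\sigma'\chi_\nu)$ is unique up to conjugacy \cite[III.4]{Wa}, and is called the \emph{discrete support} of $\pi$.

Let $\mfd=(L,\sigma)$ with $\sigma$ square-integrable, and use the notation of Section \ref{subsec:universal}.
We write $\Irr_\mfd$ for the set of $\pi$ whose discrete support is conjugate to $(L,\sigma\chi)$ for some $\chi\in X(L)$.
Such a $\pi$ determines the orbit $\Gamma\chi$, and so a character of the ring $B=\mcR_L^\Gamma$.
Each Bernstein component is a finite union of these families \cite[VIII.1]{Wa}.

Let $(L_0,\sigma_0)$ be the cuspidal support of $\sigma$, and $\mfZ=\mcR_{L_0}^{\Gamma_0}$ the center of its Bernstein component in $G$.
It acts on $I_Q$ through the finite homomorphism $\mcR_{L_0}\to\mcR_L$ induced by the projection $\mfa_{L_0}\to\mfa_L$.

\subsection{The asymptotic Hecke algebra}

We need the $\mfd$-component of the algebra of Braverman and Kazhdan \cite{BrK}, in the form described by Suzuki \cite{Su}.
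We recall its construction.

Choose a finite $\Gamma$-stable set of hypersurfaces $\{\chi(h_\alpha)=b\}$ in $X(L)$, with $|b|<1$, which contains those of Lemma \ref{lem:intertwining} (replace $\alpha$ by $-\alpha$ if $|b|>1$).
Let $X_Q$ be the complement of those for which $\alpha$ is a root of $\ol Q$.
If $\re\chi$ is weakly $Q$-dominant, then $\chi\in X_Q$, so these open sets cover $X(L)$.
A minimal gallery from $Q$ to $Q'$ crosses only walls which separate $Q$ from $Q'$, and every hypersurface belonging to such a wall misses $X_Q\cap X_{Q'}$.
Hence $I_Q\cong I_{Q'}$ over $X_Q\cap X_{Q'}$.

Let $\mcK$ be the fraction field of $\mcR_L$.
By generic irreducibility, $\End_\mcK(I_Q\otimes\mcK)$ is a quotient of $\mcH\otimes_\C\mcK$, and this quotient does not depend on $Q$.
Inside it the sheaves $\End(I_Q)|_{X_Q}$ agree on overlaps.
They glue to a finite $\mcR_L$-algebra $\mcA$ with a homomorphism $\mcH\to\mcA$.
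Over $X_Q$ we have $\mcA\cong I_Q^{\oplus d}$ as left modules over $\mcH\otimes\mcR_L$, where $d$ is the rank of $I_Q$.

An element $(w,\eta)\in\Gamma$ carries $X_Q$ to $X_{wQ}$ and $I_Q$ to $I_{wQ}$.
So the action of $\Gamma$ on the second factor of $\mcH\otimes\mcK$ descends to $\mcA$.
We put $\mcJ=\mcA^\Gamma$.
This is a $B$-algebra which receives a homomorphism from $\mcH$.
It is finite over $\mfZ$, and hence over $\mcH$.

\begin{prop}\label{prop:J}
Let $\pi$ be irreducible and tempered.
Then $\Ext^i_\mcH(\mcJ,\pi^K)=0$ for $i>0$, and also for $i=0$ if $\pi\notin\Irr_\mfd$.
If $\pi\in\Irr_\mfd$, then evaluation at $1$ is an isomorphism $\Hom_\mcH(\mcJ,\pi^K)\cong\pi^K$, and $B$ acts on this space through the character determined by $\pi$.
\end{prop}

\begin{proof}
We use two known facts.

(a) For tempered $V$ of finite length, the part $\Jac^{\mathrm w}_QV$ of $\Jac_QV$ with unitary exponents is tempered.
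If $V$ is induced from a square-integrable pair $(L',\sigma')$ and $\chi$ is unitary, the multiplicity of $\sigma\chi$ in $\Jac^{\mathrm w}_QV$ is the number of $w\in W/W_{L'}$ with $w(L',\sigma')\cong(L,\sigma\chi)$ \cite[III.3, III.4]{Wa}.

(b) In the category of representations with a fixed central character, the higher Ext groups from a square-integrable representation to an irreducible tempered one vanish \cite{Me}.

Fact (b) implies that $\Ext^i_L(\sigma_\univ,\xi)=\Ext^i_{L^1}(\sigma,\xi)$ vanishes for $i>0$ and $\xi$ irreducible tempered.
Indeed, let $Z$ be the center of $L$.
The group is zero unless the central characters agree on $Z\cap L^1$.
In that case they agree on $Z$ after a unitary unramified twist of $\xi$.
The group is then the sum of the groups in (b) for the pairs $(\sigma\eta,\xi)$, where $\eta$ runs over the characters of the finite group $L/L^1Z$.

Now let $V$ be tempered of finite length.
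The $\mcR_L$-module $\Ext^i_\mcH(\mcA,V^K)$ is finite-dimensional, so it is the sum of its localizations at points $\chi$.
Given $\chi$, choose $Q$ for which $\re\chi$ is weakly dominant.
Since $\chi\in X_Q$, equation \eqref{eq:second} gives
\begin{equation}\label{eq:local}
\Ext^i_\mcH(\mcA,V^K)_\chi\cong\Ext^i_L(\sigma_\univ,\Jac_{\ol Q}V)_\chi^{\oplus d}.
\end{equation}
Only the generalized eigenspace of $A_L$ for the central character of $\sigma\chi$ contributes to the right-hand side.
If it is nonzero, Casselman's criterion shows that $\re\chi$ is a nonnegative combination of roots of $\ol Q$.
Being $Q$-dominant, $\re\chi$ is then zero.
So we may replace $\Jac_{\ol Q}V$ by $\Jac^{\mathrm w}_{\ol Q}V$.
It follows that \eqref{eq:local} vanishes for $i>0$, and that for $i=0$ its dimension is $d$ times the multiplicity of $\sigma\chi$ in $\Jac^{\mathrm w}_{\ol Q}V$.
Since $\Ext^i_\mcH(\mcJ,V^K)=\Ext^i_\mcH(\mcA,V^K)^\Gamma$, this and (a) prove the vanishing statements.

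Finally let $V=i_Q(\sigma\chi)$ with $\chi$ unitary.
Suppose first that $\chi$ has trivial stabilizer in $\Gamma$.
By (a), $\Hom_\mcH(\mcA,V^K)$ has a component of dimension $d$ at each point of $\Gamma\chi$ and no others, and $\Gamma$ permutes these freely.
So $\dim\Hom_\mcH(\mcJ,V^K)=d$.
This dimension is an Euler characteristic, so it equals $d$ for every unitary $\chi$.
As $\chi\in X_Q$, the space $V^K$ is a $\mcJ$-module on which $B$ acts through $\chi$.
The map $v\mapsto(j\mapsto jv)$ is a $B$-linear section of evaluation at $1$.
Both are bijective, because $\dim V^K=d$.
Evaluation and the action of $B$ are functorial in $V$, so the conclusion passes to the direct summands of $V$.
\end{proof}

\subsection{Realization of Euler factors}

\begin{defn}\label{def:Euler}
An \emph{Euler factor} on $\mfd$ is a polynomial $p\in B[t]$ of the form $\prod_{j=1}^n(1-c_jR_{\lambda_j}t)$, with $c_j\in\C^\times$ and $\lambda_j\in\mfa_{L,\Q}$.
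For an irreducible representation $\xi$ of a Levi subgroup, let $p_\xi\in\C[t]$ be the value of $p$ at $\chi$ if the discrete support of $\xi$ is $G$-conjugate to $(L,\sigma\chi)$.
Put $p_\xi=1$ if there is no such $\chi$.
\end{defn}

\begin{thm}\label{thm:Euler}
Let $p$ be an Euler factor on $\mfd$, and $\mcP$ a finitely generated projective representation of $G$.
There is a Hecke product $D$ with the following properties.
\begin{enumerate}
\item Let $P=MN$ be a parabolic subgroup, $\xi$ an irreducible tempered representation of $M$, and $\chi\in X(M)$.
Then $V=i_P(\xi\chi)$ satisfies
\[
D(V)=p_{\xi\chi}^{\dim\Hom_G(\mcP,V)}.
\]
\item For every $\pi\in\Irr_\mfd$ we have $D(\pi)=D(S(\pi))$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $f=T^np(1/T)\in B[T]$.
Let $\mcM$ be the representation corresponding to the $\mcH$-module
\[
(\mcJ\otimes_\mcH\mcP^K)\otimes_BB[T]/(f),
\]
and let $\Phi$ be multiplication by $T$.
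Choose $k>0$ such that all $k\lambda_j$ lie in $\Lambda_{L_0}$.
The polynomial
\[
\prod_j\prod_{\gamma\in\Gamma_0}\bigl(T^k-c_j^k\gamma(R_{k\lambda_j})\bigr)\in\mfZ[T]
\]
is toric, and its image in $B[T]$ is divisible by $f$.
So $D=D_{\mcM,\Phi}$ is a Hecke product by Theorem \ref{thm:toric}.

(1) As $\mcP^K$ is projective,
\[
\Ext^i_\mcH(\mcJ\otimes_\mcH\mcP^K,\pi^K)=\Hom_\mcH\bigl(\mcP^K,\Ext^i_\mcH(\mcJ,\pi^K)\bigr).
\]
Moreover, $\Phi$ acts by the companion matrix of $f$.
So Proposition \ref{prop:J} gives $D(\pi)=p_\pi^{\dim\Hom_G(\mcP,\pi)}$ for every irreducible tempered $\pi$.
If $\chi$ is unitary, then $V$ is a sum of such representations, all with the discrete support of $\xi\chi$, and (1) follows.
The exponent in (1) does not depend on $\chi$.
By \eqref{eq:resolution}, the assertion is an identity between regular functions of $\chi$ once denominators are cleared.
As the unitary characters are Zariski dense, it holds for all $\chi$.

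(2) The constituents $\pi'$ of $S(\pi)$ other than its Langlands quotient satisfy $\|\nu(\pi')\|<\|\nu(\pi)\|$ \cite[XI.2.13]{BW}.
By induction, $[\pi]-[S(\pi)]$ is an integral combination of classes $[S(\pi')]$, where $\pi'$ has the cuspidal support of $\pi$ and $\|\nu(\pi')\|<\|\nu(\pi)\|$.
By (1) it suffices to show that no such $\pi'$ lies in $\Irr_\mfd$.
Here we argue as in \cite{So1}.
Let $\epsilon$ be the real part of the central character of $\sigma_0$, which is orthogonal to $\mfa_L^*$.
For $\pi'\in\Irr_\mfd$, the real part of the central character of the cuspidal support has squared length $\|\epsilon\|^2+\|\nu(\pi')\|^2$.
So on $\Irr_\mfd$ the cuspidal support determines $\|\nu\|$.
\end{proof}

\section{Application to the local $L$-functions}\label{sec:L}

\subsection{Parameters and $L$-functions}\label{subsec:parameters}

Let $r$ be a finite-dimensional continuous representation of ${}^LG$ which is algebraic on $\hat G$.
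For a Levi subgroup $L$, the characters of the torus $(Z(\hat L)^{W_F})^\circ$ form a lattice in $\mfa_{L,\Q}$.
Under this torus the restriction of $r$ to ${}^LL$ decomposes into weight spaces $r_\mu$.

Suppose that each irreducible essentially square-integrable representation $\sigma$ of each Levi subgroup $L$ is assigned a parameter $\varphi_\sigma\colon W_F\times\SL_2(\C)\to{}^LL$, up to conjugacy, in such a way that
\begin{itemize}
\item the $\hat G$-conjugacy class of $({}^LL,\varphi_\sigma)$ depends only on the $G$-conjugacy class of $(L,\sigma)$, and
\item $\varphi_{\sigma\chi_\zeta}$ is the twist of $\varphi_\sigma$ by the unramified homomorphism sending a geometric Frobenius element to $q^{-\zeta}\in(Z(\hat L)^{W_F})^\circ$.
\end{itemize}
For $\pi$ with discrete support $(L,\sigma)$, we let $L(s,\pi,r)$ be the $L$-function of the Weil--Deligne representation attached to $r\circ\varphi_\sigma$.
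These are standard requirements on the local Langlands correspondence.
They are needed only in the families under consideration, and they hold, for example, for $\GL_n$ and for unipotent representations of unramified groups \cite{So2}.

By the second condition, replacing $\sigma$ by $\sigma\chi_\zeta$ replaces $t$ by $R_\mu(\zeta)t$ in $L(s,r_\mu\circ\varphi_\sigma)$.
By the first, the product over $\mu$ descends to $X(L)/\Gamma$.
Hence $L(s,\pi,r)^{-1}=p_\pi$ on $\Irr_\mfd$ for an Euler factor $p$.

We define $L_{\mathrm{ss}}(s,\pi,r)$ in the same way from the cuspidal support of $\pi$, using parameters of supercuspidal representations which are trivial on $\SL_2(\C)$ and satisfy the same two conditions.
Such parameters exist for every $G$ by \cite[Theorem I.9.6]{FS}.
For Iwahori-spherical $\pi$ one may also use the Satake parameters of Haines \cite{Ha}, which give the function studied in \cite{OST}.

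\subsection{Main results}

For a finitely generated projective representation $\mcP$, we put $e_\mcP(\pi)=\dim\Hom_G(\mcP,S(\pi))$.

\begin{thm}\label{thm:L}
Let $r$ and $\mcP$ be given.
\begin{enumerate}
\item For each family $\mfd$ there is a Hecke product $D_\mfd$ such that
\[
L(s,\pi,r)^{-e_\mcP(\pi)}=D_\mfd(\pi)=D_\mfd(S(\pi))\qquad\text{for all }\pi\in\Irr_\mfd.
\]
\item There is a unique Hecke product $D$ such that $L(s,\pi,r)^{-e_\mcP(\pi)}=D(S(\pi))$ for all irreducible representations $\pi$ of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{thm:Euler} for the Euler factor $L(s,\pi,r)^{-1}$.
That theorem also gives $D_\mfd(S(\pi))=1$ for $\pi\notin\Irr_\mfd$.
So in (2) we take the product of the $D_\mfd$ over the finitely many families in the Bernstein components in which $\mcP$ is nonzero.
It is unique as a function, because the standard modules span the Grothendieck group.
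\end{proof}

\begin{cor}\label{cor:one}
Fix a Bernstein component.
In Theorem \ref{thm:L} one can choose $\mcP$ so that $e_\mcP>0$ on it.
If $G$ is quasi-split and $\psi$ is a nondegenerate character of a maximal unipotent subgroup, one can choose $\mcP$ so that $e_\mcP(\pi)=1$ for all $\pi$ in the component for which $S(\pi)$ is $\psi$-generic.
This covers all $\psi$-generic $\pi$, and all $\pi$ if $G=\GL_n(F)$.
\end{cor}

\begin{proof}
For the first assertion take $\mcP=\ind_K^G1$ with $K$ small.
For the second take the component of the Gelfand--Graev representation $\ind\psi$, which is finitely generated \cite{BH} and projective \cite[Appendix]{CS}.
Then $\Hom_G(\mcP,V)$ is the space of $\psi^{-1}$-Whittaker functionals on the contragredient of $V$.
For unitary $V$ it has the dimension of the space of $\psi$-Whittaker functionals on $V$.
By Rodier's heredity theorem the latter dimension is at most one for $V=i_P(\xi\chi)$, and it is independent of $\chi$.
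Hence $e_\mcP(\pi)=1$ when $S(\pi)$ is $\psi$-generic.
For $\GL_n$ every standard module is generic.
\end{proof}

This proves Theorem \ref{thm:intro}.
The semisimple version holds unconditionally for every $G$.

\begin{thm}\label{thm:ss}
For every $r$ and $\mcP$ there is a Hecke product $D$ such that
\[
L_{\mathrm{ss}}(s,\pi,r)^{-\dim\Hom_G(\mcP,\pi)}=D(\pi)
\]
for all irreducible representations $\pi$ of $G$.
In particular, if $K$ is hyperspecial and $\mcP=\ind_K^G1$, then $L(s,\pi,r)^{-1}=D(\pi)=D(V_\chi)$ for the $K$-spherical constituent $\pi$ of every unramified principal series $V_\chi$.
\end{thm}

\begin{proof}
We may assume that $\mcP$ lies in one Bernstein component, with center $\mfZ$.
There $L_{\mathrm{ss}}^{-1}$ is an Euler factor $p\in\mfZ[t]$, say of degree $n$.
Apply Theorem \ref{thm:toric} to multiplication by $T$ on the projective representation $\mcP\otimes_\mfZ\mfZ[T]/(T^np(1/T))$.
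The last assertion follows from $\dim V_\chi^K=1$.
\end{proof}

\subsection{Optimality}

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item Let $e\colon\Irr_\mfd\to\Z$ be a function.
There is, for every $r$, a Hecke product with $D(S(\pi))=L(s,\pi,r)^{-e(\pi)}$ on $\Irr_\mfd$ if and only if $e=e_\mcP-e_{\mcP'}$ for some $\mcP$ and $\mcP'$.
If such formulas hold with $D(\pi)$ in place of $D(S(\pi))$, then $e$ has this form on the set where $\pi=S(\pi)$, in particular on tempered representations.
\item For $G=\GL_2(F)$, no Hecke product satisfies $D(\pi)=L(s,\pi,\Std)^{-1}$ for all Iwahori-spherical $\pi$.
\item For $G=\GL_2(F)$, no Hecke product with all $n_i\geq0$ satisfies this identity for all unramified $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:Casselman} and \eqref{eq:second}, the degree in $t$ of an elementary determinant is
\[
\deg E(V)=\dim\Hom_{J_M}(\tau,\Jac_PV)=\dim\Hom_G(i_{\ol P}\ind_{J_M}^M\tau,V),
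\]
and $i_{\ol P}\ind_{J_M}^M\tau$ is finitely generated and projective.
For the trivial $r$ the $L$-function is $(1-t)^{-1}$, so comparing degrees proves the necessity statements in (1).
Sufficiency is Theorem \ref{thm:L}.

In (2) and (3), $\deg D(V_\chi)$ is independent of $\chi$, and so equals $2$.
The trivial and the Steinberg representation are the constituents of some $V_\chi$, and their $L$-functions have degrees $2$ and $1$.
This proves (2).

In (3), each factor divides $(1-R_{(1,0)}t)(1-R_{(0,1)}t)$ on the principal series.
By Lemmas \ref{lem:Casselman} and \ref{lem:homogeneous}, the factors of slope other than $(1,0)$ are then equal to $1$ on every $V_\chi$, and hence on its constituents.
On these constituents the total degree of the remaining factors is proportional to the dimension of the Jacquet module.
So $D$ has degree $1$ on the trivial representation, which is a contradiction.
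\end{proof}

\subsection{Factorization by slopes}

For a Hecke product $D=\prod E_i^{n_i}$, let $D_\lambda$ and $D_\lambda^\flat$ be the products of the $E_i^{n_i}$ and of the $(E_i^\flat)^{n_i}$ over the factors of slope $\lambda$.
Then $D=\prod_\lambda D_\lambda$ and $D_\lambda=D_\lambda^\flat\circ\Jac_{P_\lambda}$.
We recover $D_\lambda^\flat$ from the function $D$ by a multiplicative analogue of Clozel's formula for compact traces \cite{Cl}.

For $S\subset\Delta$ let $P_S=M_SN_S$ be the standard parabolic subgroup, and let $\Xi$ be a representation of $M_S$ of finite length.
By the geometric lemma and Lemma \ref{lem:homogeneous}, we have
\[
D\bigl(i_{P_S}(\Xi\chi_\zeta)\bigr)=\prod_j\bigl(1-c_jR_{\mu_j}(\zeta)t\bigr)^{k_j}
\]
with distinct pairs $(c_j,\mu_j)\in\C^\times\times\mfa_{M_S,\Q}$ and nonzero integers $k_j$, all uniquely determined.
We put $D^{S,\mu}(\Xi)=\prod_{\mu_j=\mu}(1-c_jt)^{k_j}$.
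Let $\Delta_\lambda$ be the set of simple roots vanishing on $\lambda$.
For $S\subset\Delta_\lambda$, let $C_S(\lambda)$ be the projection to $\mfa_{M_S}$ of $\lambda+\sum_{\alpha\in\Delta_\lambda\setminus S}\R_{>0}\alpha^\vee$.

\begin{prop}\label{prop:slope}
For every representation $\Xi$ of $M_\lambda$ of finite length,
\[
D_\lambda^\flat(\Xi)=\prod_{S\subset\Delta_\lambda}\ \prod_{\mu\in C_S(\lambda)}D^{S,\mu}(\Jac_{P_S\cap M_\lambda}\Xi)^{(-1)^{|\Delta_\lambda\setminus S|}}.
\]
\end{prop}

\begin{proof}
We may assume that $D=E$ is elementary, of slope $\kappa$.
The terms of the geometric lemma for $\Jac_{P_\kappa}i_{P_S}$ are indexed by the $\kappa'=w^{-1}\kappa\in W\kappa$ which are nonnegative on $S$.
Put $S'=\{\alpha\in S\mid\langle\alpha,\kappa'\rangle=0\}$.
The term of $\kappa'$ contributes the value of $E^\flat$ on the representation of $M_\kappa$ induced from $w\Jac_{P_{S'}\cap M_\lambda}\Xi$.
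This value depends only on $(\kappa',S')$.
By Lemma \ref{lem:homogeneous} it belongs to $D^{S,\mu}$, where $\mu$ is the projection of $\kappa'$.
This $\mu$ lies in $C_S(\lambda)$ if and only if $\kappa'-\lambda=\sum_{\alpha\in\Delta_\lambda}y_\alpha\alpha^\vee$ with $y_\alpha>0$ for $\alpha\notin S$.

Summing over $S$, we find that $(\kappa',S')$ occurs on the right-hand side with exponent
\[
\prod_{\alpha\in\Delta_\lambda\setminus S'}\bigl([\langle\alpha,\kappa'\rangle>0]-[y_\alpha>0]\bigr),
\]
where the brackets are truth values.
If this is nonzero, then $y_\alpha\langle\alpha,\kappa'-\lambda\rangle\leq0$ for all $\alpha\in\Delta_\lambda$, so $\|\kappa'-\lambda\|^2\leq0$.
Thus $\kappa'=\lambda$, which forces $\kappa=\lambda$ and $S'=\Delta_\lambda$.
Hence the right-hand side is $E^\flat(\Xi)$ if $\kappa=\lambda$, and is $1$ otherwise.
\end{proof}

For the Hecke product of Theorem \ref{thm:L} (2), part (1) of Theorem \ref{thm:Euler} gives
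\begin{equation}\label{eq:DSmu}
D^{S,\mu}(\Xi)=L(s,\xi,r_\mu)^{-\dim\Hom_G(\mcP,i_{P_S}\Xi)}
\end{equation}
when $\Xi$ is the standard module of an irreducible representation $\xi$ of $M_S$.
So Proposition \ref{prop:slope} expresses each $D_\lambda$ by $L$-functions of Jacquet modules.
In particular, $D_\lambda=1$ unless the weight space $r_\lambda$ for $M_\lambda$ is nonzero.

\begin{rem}
Let $G$ be split, let $r$ be a representation of $\hat G$, and take $D$ as in the last assertion of Theorem \ref{thm:ss}.
Only the $R_\mu$ with $\mu\in W\lambda$ occur in $D_\lambda(V_\chi)$.
Hence $D_\lambda(V_\chi)=\prod_{\mu\in W\lambda}(1-\chi(\mu(\varpi))t)^{m_\lambda}$, which is $1$ unless $\lambda$ is a weight of $r$.
Thus on $V_\chi$ the factorization by slopes is exactly \eqref{eq:OST}.
\end{rem}

\section{Examples in the Iwahori-spherical case}

\subsection{The case of $\GL_n$}\label{subsec:GLn}

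\begin{prop}
Let $G=\GL_n(F)$.
On the Iwahori-spherical component, every Hecke product agrees with one in which all the groups $J$ are parahoric and all the $\tau$ are the trivial character.
\end{prop}

\begin{proof}
Fix a slope $\lambda$.
Write $M=M_\lambda=\prod_j\GL_{n_j}(F)$, and let $\lambda_j\in\Q$ be the value of $\lambda$ on the $j$-th block.
For a tuple $\mathbf n$ of partitions of the $n_j$, let $L_{\mathbf n}\subset M$ be the corresponding Levi subgroup, and let $\St_{\mathbf n}$ be the representation of $M$ induced from its Steinberg representation.
The representations induced from the unramified twists of these Steinberg representations span the Iwahori-spherical Grothendieck group of $M$.
So by Lemma \ref{lem:homogeneous}, $D_\lambda^\flat$ is determined there by the values $D_\lambda^\flat(\St_{\mathbf n})$.
Let $l=l_{\mathbf n}$ be the least positive integer with $l\lambda\in\Lambda_{L_{\mathbf n}}$.
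Applying the same lemma to the $\zeta$ with $\chi_\zeta=1$, we see that $D_\lambda^\flat(\St_{\mathbf n})\in\C(t^l)$.

The denominator $g_j$ of $l\lambda_j$ divides every part of the $j$-th partition.
So the parts of the transposed partition can be arranged as a sequence repeated $g_j$ times.
Let $J_{\mathbf n}\subset M$ be the standard parahoric subgroup with these block sizes.
Let $\beta_j\in\GL_{n_j}(F)$ be the usual element normalizing the standard Iwahori subgroup with $\beta_j^{n_j}=\varpi$.
Then $x_{\mathbf n}=(\beta_j^{n_jl\lambda_j})_j$ normalizes $J_{\mathbf n}$.
Choose $y$ as in the proof of Lemma \ref{lem:extend}, in the facet of $J_{\mathbf n}$, and translate it by $\mfa_M$ so that no affine root outside $M$ vanishes at it.
The parahoric subgroup $J=G_{y,0}$ completes $(l,J_{\mathbf n},x_{\mathbf n})$ to a datum of slope $\lambda$, with $\tau=1$ and any $a\in\C^\times$.

The dimension of $\St_{\mathbf m}^{J_{\mathbf n}}$ is, in each block, the number of $0$--$1$ matrices whose row sums are given by $\mathbf m$ and whose column sums are given by the transpose of $\mathbf n$.
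It is zero unless $\mathbf m\leq\mathbf n$ in the dominance order, and it is one if $\mathbf m=\mathbf n$.
Hence, by choosing the constants $a$, we find a product of integral powers of the functions $E^\flat$ for these data which takes the value $D_\lambda^\flat(\St_{\mathbf n})$ on $\St_{\mathbf n}$.
Dividing by it makes this value $1$, and otherwise affects only the $\St_{\mathbf m}$ with $\mathbf m<\mathbf n$.
We conclude by descending induction on $\mathbf n$.
\end{proof}

For the $L$-functions, the initial values $D_\lambda^\flat(\St_{\mathbf n})$ of this recursion are given by Proposition \ref{prop:slope} and \eqref{eq:DSmu}.
For $D_\mfd$ one keeps in \eqref{eq:DSmu} only the $\xi$ whose discrete support belongs to $\mfd$.

\subsection{Symmetric powers for $\GL_2$}\label{subsec:GL2}

We use the notation of Section \ref{sec:intro}.
For $r=\Sym^k$, the operators in \eqref{eq:OST} define the Hecke product
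\[
A_k(V)=\prod_{0\leq j\leq k/2}\det\bigl(1-q^{j-k/2}t\mathbbm{1}_{(k-j,j)}\bigm|V^{J_{(k-j,j)}}\bigr).
\]
Let $\St_b$ be the twist of the Steinberg representation by $b^{\val\det}$.
By Lemma \ref{lem:Casselman},
\[
A_k(\St_b)=\prod_{0\leq j<k/2}(1-b^kq^{j-k/2}t),
\]
whereas $L(s,\St_b,\Sym^k)^{-1}$ is the single factor with $j=0$.
Put
\[
C_k(V;y)=
\begin{cases}
\det(1+y\beta^k\mid V^I)\det(1-y^2\beta^{2k}\mid V^K)^{-1}&\text{if $k$ is odd,}\\
\det(1-y\beta^k\mid V^I)\det(1-y\beta^k\mid V^K)^{-2}&\text{if $k$ is even.}
\end{cases}
\]
The element $\beta$ has central square, has trace zero on $V_\chi^I$, and acts as $-b$ on $\St_b^I$.
Hence $C_k(V_\chi;y)=1$ and $C_k(\St_b;y)=1-b^ky$.
We conclude that
\[
L(s,\pi,\Sym^k)^{-1}=A_k(\pi)\prod_{0<j<k/2}C_k(\pi;q^{j-k/2}t)^{-1}
\]
for every generic Iwahori-spherical $\pi$.
For $k=3$ this is \eqref{eq:sym3}.
If the product is taken over $0\leq j<k/2$ instead, the right-hand side is $1$ on every $\St_b$.
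It then gives $L(s,\pi,\Sym^k)^{-1}$ for every unramified $\pi$, including the one-dimensional ones.

\end{document}
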